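\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\hatS}{\hat{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title{A Short Proof of the All-Or-Nothing Threshold \\ in Bernoulli Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns non-adaptive group testing, where $k$ defective items among $p$ are to be found from pooled tests. Truong, Aldridge, and Scarlett proved that under the i.i.d.~Bernoulli design with at most $(1-\eta)\log_2\binom{p}{k}$ tests, no decoder finds even a small constant fraction of the defectives, provided that $k=o(p^{\eta/(1+\eta)})$. Niles-Weed and Zadik extended this to $k=o(p)$. We give an elementary proof that applies the Cauchy--Schwarz inequality once and then bounds a binomial sum. It uses no null model, posterior distribution, or information measure. It covers all $k=o(p)$, and shows that the success probability is $\exp(-\Omega(k\log\frac{p}{k}))$. In the original sparse regime, the same argument shows that a decoder cannot even guess one defective item. With one additional step, it also yields an all-or-nothing threshold for general design parameters and noisy tests.
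\end{abstract}

\section{Introduction}

In group testing, a few defective items are hidden in a large population, and each test reports whether a chosen pool contains any of them; see \cite{AJS} for a survey. The oldest converse in the subject is the counting bound: $n$ tests have only $2^n$ outcomes, so finding $k$ defectives among $p$ items takes about $\log_2\binom{p}{k}$ tests.

Truong, Aldridge, and Scarlett \cite{TAS} discovered that much more is true when the pools are drawn according to the Bernoulli design. Slightly below the counting bound, every decoder misses almost all of the defectives, even though slightly above it, all of them can be found. Our aim is to show that this theorem is little harder than the counting bound itself. Since there are few outcomes, a successful decoder forces many pairs of possible defective sets to have the same outcome \emph{and} to overlap. A direct calculation shows that such pairs are too rare.

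\subsection{Problem Setup}

We use the model and notation of \cite{TAS}. The defective set $S$ is a uniformly random $k$-subset of $\{1,\dots,p\}$, where $1\le k\le p$. The $n$ tests are the rows of a matrix $\bX\in\{0,1\}^{n\times p}$, and the outcome vector $\bY\in\{0,1\}^n$ has entries $Y^{(i)}=\bigvee_{j\in S}X^{(i)}_j$. The matrix is independent of $S$ and has i.i.d.~Bernoulli$(\nu/k)$ entries, where
\begin{equation}
    \Big(1-\frac{\nu}{k}\Big)^k=\frac12. \label{eq:nu}
\end{equation}
Thus, a test avoids a given set of $m$ items with probability $2^{-m/k}$. This model is in force everywhere except Section~\ref{sec:general} and the appendix.

A decoder maps $(\bX,\bY)$ to a set of items $\hatS$ of any size. For $\alpha\in(0,1)$, its success event is
\begin{equation}
    \calE_\alpha=\Big\{\max\big\{|\hatS\setminus S|,\,|S\setminus\hatS|\big\}\le\alpha k\Big\}.
\end{equation}
Small $\alpha$ corresponds to \emph{approximate recovery}, and $\alpha$ near one to \emph{weak recovery}. We take decoders to be deterministic. Our bounds are uniform over decoders, so they extend to randomized ones by conditioning on the random seed. Limits are taken as $p\to\infty$, and $\log$ is the natural logarithm.

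\subsection{Related Work} \label{sec:related}

Scarlett and Cevher \cite{SC16,SC17a} showed that $(1+o(1))\log_2\binom{p}{k}$ Bernoulli tests suffice for exact recovery when $k=O(p^{1/3})$, and for approximate recovery when $k=o(p)$. The main result of Truong, Aldridge, and Scarlett \cite[Thm.~6]{TAS} is the following converse. For fixed $\alpha,\eta\in(0,1)$, if $n\le(1-\eta)\log_2\binom{p}{k}$ and $k\to\infty$ with $k=o(p^{\eta/(1+\eta)})$, then $\bbP[\calE_\alpha]\to0$ for every decoder. Their proof adapts an approach of Reeves, Xu, and Zadik \cite{RXZ}. It bounds the $\chi^2$-divergence from a null model, deduces that the outcome of an extra test has nearly full conditional entropy, and shows that weak recovery would help to predict that outcome.

Niles-Weed and Zadik \cite{NWZ} reached all $k=o(p)$ by deriving the negative result from the positive one, via the convexity in $n$ of a KL divergence. They also allowed any constant $q\le\frac12$ on the right-hand side of \eqref{eq:nu}, and left the case $q>\frac12$ open.

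The work closest to ours in technique uses the planting trick of Achlioptas and Coja-Oghlan \cite{ACO}. Coja-Oghlan \emph{et al.}~\cite{CGHWZ} combined it with a conditional second moment calculation to treat the constant-column design. Mossel \emph{et al.}~\cite{MNSZ,MNSSZ} developed a streamlined version for planted sets and subgraphs, which Hou and Liu \cite{HL} extended to weighted graphs. These versions rest on a second moment restricted to large overlaps. The sum in our proof is of the same kind, and we bound the overlap distribution as in \cite{MNSZ}.

Two further ingredients have precedents. Banks \emph{et al.}~\cite{BMNN} used the Cauchy--Schwarz inequality to turn a second moment estimate into a non-reconstruction result for block models (see also \cite[Sec.~3.1]{WX}). Recording the intersection of two sets at a cost of $2^{O(k)}$ is a device familiar from encoding arguments for the sunflower problem \cite{ALWZ}. Our contribution to the proof is the direct passage from an arbitrary decoder to a collision probability, namely, inequality \eqref{eq:collision} below.

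\subsection{Overview of the Paper}

Section~\ref{sec:positive} computes the probability that two sets give the same outcomes, and recalls why this gives recovery above the threshold. Section~\ref{sec:negative} treats the following:
\begin{itemize}
    \item {\bf (Weak recovery)} Theorem~\ref{thm:weak} is a non-asymptotic bound that contains \cite[Thm.~6]{TAS}. Its proof relies only on Lemma~\ref{lem:agree}.
    \item {\bf (A single defective)} Theorem~\ref{thm:single} shows that in the regime of \cite{TAS}, any one guess is wrong with probability approaching one.
    \item {\bf (General parameters and noise)} Theorem~\ref{thm:general} removes the condition \eqref{eq:nu} and allows noisy outcomes.
\end{itemize}
None of the proofs depends on a result from the works above.

\section{Positive Result for Bernoulli Designs} \label{sec:positive}

Both sides of the threshold come from one identity, an equivalent form of which appears in \cite[App.~B]{TAS}.

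\begin{lemma} \label{lem:agree}
    {\em (Probability of Equal Outcomes)}
    Two fixed $k$-sets having $j$ items in common produce the same outcome vector with probability $2^{-n(1-j/k)}$.
\end{lemma}
\begin{proof}
    The union has $2k-j$ items, so a test is negative for both sets with probability $r=2^{-(2k-j)/k}$. By inclusion--exclusion, it is positive for both with probability $1-\frac12-\frac12+r=r$. Hence, each of the $n$ independent tests gives agreement with probability $2r=2^{-(1-j/k)}$.
\end{proof}

The next statement is known, and \cite{SC16} gives exact recovery for a wider range of $k$. We include the usual union bound so that both halves of the phase transition are proved here.

\begin{theorem} \label{thm:pos}
    {\em (Positive Result for Approximate and Exact Recovery)}
    Fix $\alpha\in(0,1)$ and $\eta>0$, let $n\ge(1+\eta)\log_2\binom{p}{k}$, and let the decoder output any $k$-set consistent with $(\bX,\bY)$. If $k=o(p)$, then $\bbP[\calE_\alpha]\to1$. If $k=o(p^{\eta/(2+\eta)})$, then $\bbP[\hatS=S]\to1$.
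\end{theorem}
\begin{proof}
    Given $S$, at most $\binom{k}{\ell}p^\ell/\ell!$ sets of size $k$ miss exactly $\ell$ of its items. By Lemma~\ref{lem:agree} and $\binom{p}{k}\ge(p/k)^k$, each is consistent with probability $2^{-n\ell/k}\le(k/p)^{(1+\eta)\ell}$. So the probability that one of them is consistent is at most
    \begin{equation}
        \binom{k}{\ell}\frac{k^\ell}{\ell!}\Big(\frac{k}{p}\Big)^{\eta\ell}. \label{eq:union}
    \end{equation}
    Since $k^\ell/\ell!\le e^k$, the sum of \eqref{eq:union} over $\ell>\alpha k$ is at most $(2e(k/p)^{\eta\alpha})^k$, which gives the first claim. Since $\binom{k}{\ell}\le k^\ell$, the sum over $\ell\ge1$ is at most $\exp(k^2(k/p)^\eta)-1$, which gives the second.
\end{proof}

\section{Negative Results and All-or-Nothing Behavior} \label{sec:negative}

\subsection{Weak Recovery}

We now come to the main theorem.

\begin{theorem} \label{thm:weak}
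    {\em (Negative Result for Weak Recovery)}
    Let $\alpha,\eta\in(0,1)$ and $n\le(1-\eta)\log_2\binom{p}{k}$. Under the Bernoulli design with $\nu$ as in \eqref{eq:nu}, every decoder satisfies
    \begin{equation}
        \bbP[\calE_\alpha]\le\bigg(8e\Big(\frac{k}{p}\Big)^{\eta(1-\alpha)}\bigg)^{k/2}. \label{eq:main}
    \end{equation}
    In particular, for fixed $\alpha$ and $\eta$, we have $\bbP[\calE_\alpha]\to0$ whenever $k=o(p)$.
\end{theorem}
\begin{proof}
    Put $t=(1-\alpha)k$. Success requires $|S\cap\hatS|\ge t$ and $|\hatS|\le2k$. Replacing any larger output by $\emptyset$, we may assume that $|\hatS|\le2k$ always. Let $S'$ be a uniformly random $k$-set independent of $(\bX,S)$, and let $\bY'$ be its outcome vector under the same matrix $\bX$.

    \emph{Step 1: Success forces overlapping collisions.}
    Fix $\bX$, and give each possible defective set $S$ the label $(\bY,S\cap\hatS)$. There are at most $2^n4^k$ labels, because $\bY$ determines $\hatS$, which has at most $4^k$ subsets. Call a label \emph{good} if its second entry has at least $t$ items, and let $\pi_z$ be the probability of label $z$ given $\bX$. On $\calE_\alpha$, the label is good. Moreover, if $S$ and $S'$ have the same good label, then $\bY=\bY'$ and $|S\cap S'|\ge t$. Applying the Cauchy--Schwarz inequality over $(\bX,z)$, we obtain
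    \begin{equation}
        \bbP[\calE_\alpha]^2
        \le\bigg(\bbE\sum_{z\text{ good}}\pi_z\bigg)^2
        \le2^n4^k\,\bbE\sum_{z\text{ good}}\pi_z^2
        \le2^n4^k\,\bbP\big[\bY=\bY',\ |S\cap S'|\ge t\big]. \label{eq:collision}
    \end{equation}

    \emph{Step 2: Overlapping collisions are rare.}
    Any $j$ given items all lie in $S'$ with probability at most $(k/p)^j$, so
    \begin{equation}
        \bbP\big[|S\cap S'|=j\big]\le\binom{k}{j}\Big(\frac{k}{p}\Big)^j. \label{eq:overlap}
    \end{equation}
    Since $\binom{p}{k}\le(ep/k)^k$, the assumption on $n$ gives $2^{n/k}k/p\le\rho:=e(k/p)^\eta$. Hence, by Lemma~\ref{lem:agree},
    \begin{equation}
        2^n\,\bbP\big[\bY=\bY',\ |S\cap S'|=j\big]
        \le\binom{k}{j}\Big(2^{n/k}\,\frac{k}{p}\Big)^j
        \le\binom{k}{j}\rho^j. \label{eq:rare}
    \end{equation}
    If $\rho>1$, then \eqref{eq:main} is trivial. Otherwise, \eqref{eq:collision} and \eqref{eq:rare} give $\bbP[\calE_\alpha]^2\le4^k\sum_{j\ge t}\binom{k}{j}\rho^j\le8^k\rho^t$, and \eqref{eq:main} follows.
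\end{proof}

By Theorems~\ref{thm:pos} and~\ref{thm:weak}, the value $\log_2\binom{p}{k}$ separates approximate recovery from the failure of weak recovery for all $k=o(p)$. When $k=p^{o(1)}$, recovery above this value is exact. The exponent in \eqref{eq:main} has the optimal order $k\log\frac{p}{k}$, since a blind guess equals $S$ with probability $1/\binom{p}{k}$.

\subsection{Identifying a Single Defective}

Suppose next that the decoder outputs one index $\calI\in\{0,1,\dots,p\}$, where $0$ means that it abstains. It was shown in \cite[Thm.~7]{TAS} that in the sparse regime, a decoder that never names a non-defective item must almost always abstain. The argument above shows that allowing mistakes does not help.

\begin{theorem} \label{thm:single}
    {\em (Negative Result for Guessing One Defective)}
    Fix $\eta\in(0,1)$, and let $n\le(1-\eta)\log_2\binom{p}{k}$ and $k=o(p^{\eta/(1+\eta)})$. Then every decoder has $\bbP[\calI\in S]\to0$.
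\end{theorem}
\begin{proof}
    Apply the Cauchy--Schwarz inequality as in \eqref{eq:collision} to the $2^n$ numbers $\pi_{\by}=\bbP[\bY=\by,\ \calI\in S\,|\,\bX]$. Two sets counted by the same $\pi_{\by}$ share the item $\calI(\bX,\by)$. Thus, by \eqref{eq:rare},
    \begin{equation}
        \bbP[\calI\in S]^2\le2^n\,\bbP\big[\bY=\bY',\ S\cap S'\ne\emptyset\big]\le(1+\rho)^k-1.
    \end{equation}
    The right-hand side vanishes because $k\rho=ek^{1+\eta}p^{-\eta}\to0$.
\end{proof}

\subsection{General Design Parameters and Noise} \label{sec:general}

Other values of $\nu$ and noisy tests are both listed as directions for further work in \cite{TAS}. To cover them together, let $\bX$ have i.i.d.~Bernoulli entries with an arbitrary parameter in $(0,1)$. Given $(\bX,S)$, let the outcomes be independent, with a test that contains $m$ defectives being positive with probability $w(m)$. The Bernoulli parameter and the function $w:\{0,\dots,k\}\to[0,1]$ are known to the decoder and may depend on $p$. For a fixed defective set $S$, let $I^*=I(X_S;Y)$ be the mutual information, in nats, between the outcome of one test and the entries of its row indexed by $S$.

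\begin{theorem} \label{thm:general}
    {\em (All-or-Nothing Threshold for General Bernoulli Testing)}
    In this model, assume that $I^*\log\frac{p}{k}\to\infty$, and set $n^*=\frac{1}{I^*}\log\binom{p}{k}$. For fixed $\alpha,\eta\in(0,1)$, the following hold:
    \begin{itemize}
        \item[(i)] If $n\le(1-\eta)n^*$, then $\bbP[\calE_\alpha]\to0$ for every decoder.
        \item[(ii)] If $n\ge(1+\eta)n^*$, then $\bbP[\calE_\alpha]\to1$ for some decoder that outputs a $k$-set.
    \end{itemize}
\end{theorem}
\begin{proof}
    For (i), we repeat the proof of Theorem~\ref{thm:weak} on the event that the data are typical, with an entropy inequality replacing Lemma~\ref{lem:agree}. Part (ii) is a standard threshold decoding argument in the style of \cite{SC17b}. See Appendix~\ref{app:general} for the full proof.
\end{proof}

In the noiseless model where a test is negative with constant probability $q$, the quantity $I^*$ is the binary entropy of $q$. Theorem~\ref{thm:general} then applies to all $k=o(p)$ and all $q\in(0,1)$, including the case $q>\frac12$ left open in \cite{NWZ}.\footnote{The question in \cite{NWZ} concerns the minimum mean squared error in estimating $\mathbf{1}_S/\sqrt{k}$. This error equals $1-\bbE|S\cap\tilde{S}|/k$, where $\tilde{S}$ is a posterior sample. It tends to one by part (i) applied to the randomized decoder $\tilde{S}$, and it tends to zero by part (ii), since $\alpha$ is arbitrary in both parts.}

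\subsection{Discussion: Comparison with Earlier Proofs}

Each of the approaches in Section~\ref{sec:related} contains a calculation about pairs of sets, comparable to Lemma~\ref{lem:agree}. The saving here lies in how that calculation is connected to the decoder:
\begin{itemize}
    \item The proof in \cite{TAS} passes through a detection problem, a mutual information identity, and a prediction problem. It needs the sum of the left-hand side of \eqref{eq:rare} over \emph{all} $j$ to be $1+o(1)$, which is the source of its restriction on $k$. In \eqref{eq:collision}, small overlaps never appear, and factors of $2^{O(k)}$ are harmless.
    \item The proof in \cite{NWZ} first establishes the positive result. It then bounds the posterior entropy, a normalized KL divergence, the discrete derivative of that divergence, and finally the estimation error. The proof of Theorem~\ref{thm:weak} needs none of these steps.
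    \item The planting argument of \cite{MNSZ,MNSSZ}, if transferred to this design, would end with the same sum as our Step~2. To get there, one writes the overlap law of a posterior sample as a ratio of partition functions, and bounds the denominator from below by comparison with a null model. One then bounds the numerator, and converts the conclusion about posterior samples into one about all decoders. Inequality \eqref{eq:collision} replaces this whole reduction.
\end{itemize}

\section{Conclusion}

We have derived the impossibility of weak recovery in Bernoulli group testing from the number of possible outcomes and the probability that two overlapping sets share an outcome. Natural next questions are (i) whether the same argument shortens the analysis of the constant-column design in \cite{CGHWZ}; (ii) what the best constant is in the exponent of \eqref{eq:main}; and (iii) for which $k$ it first becomes possible to guess a single defective below the threshold.

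\appendices

\section{Proof of Theorem \ref{thm:general} (All-or-Nothing Threshold for General Bernoulli Testing)} \label{app:general}

Since $I^*\le\log2$, the hypothesis implies $k=o(p)$ and $n^*\to\infty$. A decoder may ignore tests, so in part (i) we may take $n=\lfloor(1-\eta)n^*\rfloor$. As $n^*I^*\ge k\log\frac{p}{k}$, in both parts we then have
\begin{equation}
    n(I^*)^2/k\to\infty. \label{eq:many}
\end{equation}

\subsection{Preliminary Calculations}

For a set $A$ of at most $k$ items, let $P(y|X_A)$ be the law of one outcome given the entries of its row indexed by $A$, when the defective set is a fixed $k$-set containing $A$. By symmetry, the choice of this $k$-set is irrelevant, and the corresponding conditional entropy $H_j=H(Y|X_A)$ depends only on $j=|A|$. Write $P(\by|\bX_A)=\prod_{i=1}^nP(y^{(i)}|X_A^{(i)})$, and note that $H_0-H_k=I^*$.

We first recall a standard inequality, of a type used in group testing since the work of Malyutov \cite{Mal}:
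\begin{equation}
    H_0-H_j\le\frac{j}{k}I^*,\qquad\text{or equivalently,}\qquad H_j-H_k\ge\frac{k-j}{k}I^*. \label{eq:han}
\end{equation}
To prove it, take the defective set to be $\{1,\dots,k\}$. Independence of the entries and symmetry give
\begin{equation}
    H_{j-1}-H_j=I(X_j;Y\,|\,X_1,\dots,X_{j-1})=I(X_k;Y,X_1,\dots,X_{j-1}).
\end{equation}
These $k$ differences are non-decreasing in $j$ and sum to $I^*$, which yields \eqref{eq:han}.

Next, let $\epsilon=cI^*$ for a constant $c\in(0,1)$ to be chosen. Call a $k$-set $T$ \emph{typical} if
\begin{equation}
    e^{-n(H_{|A|}+\epsilon)}\le P(\bY|\bX_A)\le e^{-n(H_{|A|}-\epsilon)}\qquad\text{for all }A\subseteq T, \label{eq:typical}
\end{equation}
and let $\calT$ be the event that $S$ is typical. We claim that $\bbP[\calT]\to1$.

Fix $S$ and $A\subseteq S$. Then $-\log P(\bY|\bX_A)$ is a sum of $n$ independent copies of $U=-\log P(Y|X_A)\ge0$. We have $\bbE[U]=H_{|A|}$, and $\bbE[e^U]\le2$ because $Y$ is binary. For $|\lambda|\le1$, the exponential series gives $e^{\lambda U}\le1+\lambda U+\lambda^2(e^U-1)$, and hence $\bbE[e^{\lambda U}]\le\exp(\lambda H_{|A|}+\lambda^2)$. The Chernoff bound with $\lambda=\pm\epsilon/2$ and a union bound over $A$ now give
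\begin{equation}
    \bbP[\calT^c]\le2^{k+1}e^{-n\epsilon^2/4}\to0, \label{eq:atypical}
\end{equation}
where the limit follows from \eqref{eq:many}.

\subsection{Proof of Part (i)}

Take $c=\eta(1-\alpha)/4$. As in Theorem~\ref{thm:weak}, assume that $|\hatS|\le2k$, and use the same $t$, $\rho$, and labels. Let $(S',\bY')$ be a conditionally independent copy of $(S,\bY)$ given $\bX$. Let $\pi_z$ now be the probability, given $\bX$, that $\calT$ holds and the label is $z$.

By the lower bound in \eqref{eq:typical} with $A=\emptyset$, at most $e^{n(H_0+\epsilon)}$ outcome vectors can occur on $\calT$. So at most $4^ke^{n(H_0+\epsilon)}$ of the $\pi_z$ are non-zero, and the argument for \eqref{eq:collision} gives
\begin{equation}
    \bbP[\calE_\alpha\cap\calT]^2\le4^ke^{n(H_0+\epsilon)}\,\bbP\big[\calT,\ \bY=\bY',\ |S\cap S'|\ge t\big].
\end{equation}
Condition on $(S,S',\bX_S,\bY)$, which determines whether $\calT$ holds, and put $A=S\cap S'$. The columns indexed by $S'\setminus S$ retain their original distribution, so $\bY'$ has conditional law $P(\cdot|\bX_A)$. On $\calT$, it therefore equals $\bY$ with probability at most $e^{-n(H_{|A|}-\epsilon)}$. Together with \eqref{eq:overlap}, this gives
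\begin{equation}
    \bbP[\calE_\alpha\cap\calT]^2
    \le4^ke^{2n\epsilon}\sum_{j\ge t}\binom{k}{j}\Big(\frac{k}{p}\Big)^je^{n(H_0-H_j)}
    \le8^ke^{2n\epsilon}\rho^t. \label{eq:gen_sum}
\end{equation}
The last step uses \eqref{eq:han} and the fact that $e^{nI^*/k}k/p\le\rho\le1$ for large $p$. Finally, $e^{2n\epsilon}\le(ep/k)^{k\eta(1-\alpha)/2}$, so the right-hand side of \eqref{eq:gen_sum} is at most $\big(8e^2(k/p)^{\eta(1-\alpha)/2}\big)^k\to0$. Combining this with \eqref{eq:atypical} proves (i).

\subsection{Proof of Part (ii)}

Take $c=\alpha\eta/8$. The decoder outputs a typical $k$-set if one exists, and an arbitrary $k$-set otherwise. By \eqref{eq:atypical}, it suffices to show that with probability approaching one, no typical set misses more than $\alpha k$ items of $S$.

Fix $S$ and a $k$-set $T$ with $|S\setminus T|=\ell>\alpha k$, and put $A=S\cap T$. Given $\bX_T$, the vector $\bY$ has law $P(\cdot|\bX_A)$, so the ratio $R=P(\bY|\bX_T)/P(\bY|\bX_A)$ has mean at most one. If $T$ is typical, then \eqref{eq:typical} and \eqref{eq:han} give
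\begin{equation}
    \log R\ge n(H_{k-\ell}-H_k-2\epsilon)\ge\Big(1-\frac{\eta}{4}\Big)\frac{\ell}{k}\,nI^*\ge\Big(1+\frac{\eta}{2}\Big)\ell\log\frac{p}{k}.
\end{equation}
By Markov's inequality, $T$ is typical with probability at most $(k/p)^{(1+\eta/2)\ell}$. The union bound in the proof of Theorem~\ref{thm:pos}, with $\eta/2$ in place of $\eta$, bounds the probability that any such $T$ is typical by $(2e(k/p)^{\eta\alpha/2})^k\to0$. This proves (ii).

\end{document}
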